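# On flips of smooth stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth three-dimensional Artin stack, with a projective good moduli space of Picard number two, on which every minimal model program is infinite. The weak nonvanishing, abundance and minimal model conjectures also fail for smooth stacks. These are modest negative results. Termination of flips for varieties, which was the goal, is not proved here.

## 1. Introduction

The ground field is $\mathbb C$. Terminology is fixed in Section 2.

Birkar [B] showed that weak nonvanishing implies the existence of log minimal models. He also showed that log minimal models force an LMMP with scaling to terminate, provided that the scaling numbers never reach their limit, or that the boundary or the scaling divisor contains an ample divisor. The existence of minimal models and abundance have since been announced [O1], [LA]. The main remaining problem is the following.

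**Conjecture 1.1 (Termination).** *A projective klt pair has no infinite sequence of log flips.*

This has been announced for big boundaries [H], [HH], and in dimension four for rational boundaries [O2]. Shokurov [S] reduced it to the ACC and the lower semicontinuity of minimal log discrepancies. Landi [L] has announced the second property, using the theorem of Satriano and Usatine [SU] that a klt variety has a crepant resolution by a smooth Artin stack.

I was not able to prove Conjecture 1.1 or any new case of it, and the results below are not comparable in importance with [B]. They answer a smaller question suggested by [SU]: can the conjecture be proved as a statement about smooth stacks? It cannot.

**Theorem 1.2.** *There is a smooth projective stack $\mathcal X$ of dimension three with the following properties.*

1. *The divisor $-K_{\mathcal X}$ is ample, and the good moduli space of $\mathcal X$ is smooth of Picard number two.*
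2. *There is an infinite sequence of flips $\mathcal X=\mathcal X_1\dashrightarrow\mathcal X_2\dashrightarrow\cdots$ in which every $\mathcal X_i$ has terminal hypersurface singularities.*
3. *No LMMP on $K_{\mathcal X}$ terminates.*
4. *There are ample $\mathbb Q$-divisors $C,C'\ge0$, with $(\mathcal X,C)$ and $(\mathcal X,C')$ klt, such that the sequence in (2) is an LMMP with scaling of each. The scaling numbers decrease strictly for $C$ and are constant for $C'$.*

Thus termination fails for stacks both in cases covered by [B, Theorem 1.5] and in the case that theorem leaves open. The reason is that smoothness places no restriction on the canonical class.

**Theorem 1.3.** *Let $D$ be a $\mathbb Q$-divisor on a smooth projective variety $X$ of positive dimension. There is a smooth projective stack with good moduli space $\pi\colon\mathcal X\to X$ such that $K_{\mathcal X}\sim_{\mathbb Q}\pi^*D$.*

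**Corollary 1.4.** *For each of the following properties there is a smooth projective stack having it.*

1. *$K_{\mathcal X}$ is nef but is not numerically equivalent to an effective $\mathbb R$-divisor.*
2. *$K_{\mathcal X}$ is nef and big, but the canonical ring is not finitely generated.*
3. *$K_{\mathcal X}$ is big, but there is no minimal model.*

The ingredients are not mine. The determinantal modification of Section 3, and its combination with root stacks, come from [SU]. The threefold in Section 4 is Oguiso's [Og]. The description of flips by variation of quotients is due to Reid and Thaddeus [T]. The contribution here is to combine them.

## 2. Basics

A *stack* is a normal irreducible algebraic stack of finite type, with affine diagonal, that contains a dense open subscheme. Singularities of stacks and of pairs are measured on smooth atlases.

A stack $\mathcal X$ is *projective* if it has a projective good moduli space $\pi\colon\mathcal X\to X$ in the sense of [A]. We only consider those for which $K_{\mathcal X}\sim_{\mathbb Q}\pi^*D$ with $D$ a $\mathbb Q$-Cartier divisor. A divisor pulled back from $X$ is called *ample*, *nef*, *big* or *numerically equivalent to an effective divisor* if it is so on $X$. Since $\pi_*\mathcal O_{\mathcal X}=\mathcal O_X$, we have
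$$H^0(\mathcal X,mK_{\mathcal X})=H^0(X,mD)$$
for sufficiently divisible $m$.

Let $\mathcal V$ be a stack with good moduli space $Z$, and let $M$ be a $\mathbb Q$-Cartier divisor on $\mathcal V$. The *semistable locus* $\mathcal V^{ss}(M)$ consists of the points at which some section of a positive multiple of $M$, defined over an affine open subset of $Z$, does not vanish.

**Definition 2.1 (Flip).** A *flip* $\mathcal X\dashrightarrow\mathcal X^+$ consists of open immersions $\mathcal X\subset\mathcal V\supset\mathcal X^+$, where $\mathcal V$ has a good moduli space $Z$ and $K_{\mathcal V}$ is $\mathbb Q$-Cartier, such that:

1. both complements have codimension at least two;
2. $\mathcal X=\mathcal V^{ss}(-K_{\mathcal V})$ and $\mathcal X^+=\mathcal V^{ss}(K_{\mathcal V})$;
3. the induced maps of good moduli spaces $X\to Z\leftarrow X^+$ are small projective contractions of relative Picard number one.

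The map $X\dashrightarrow X^+$ is then the $D$-flip.

**Definition 2.2 (LMMP).** Any *LMMP on $K_{\mathcal X}$* is required to induce a $D$-MMP on good moduli spaces. Likewise, any *minimal model* of $\mathcal X$ is required to induce a $D$-negative birational contraction of $X$ on which the transform of $D$ is $\mathbb Q$-Cartier and nef.

Suppose $C\ge0$ is pulled back from $X$ and $K_{\mathcal X}+C$ is nef. Let $C_i$ be its transform on $\mathcal X_i$, and put
$$\lambda_i=\inf\{t\ge0\mid K_{\mathcal X_i}+tC_i\text{ is nef}\}.$$
The LMMP is *with scaling of $C$* if its $i$-th extremal ray is trivial for $K_{\mathcal X_i}+\lambda_iC_i$.

## 3. Determinantal modifications

Let $M_r$ be the space of $r\times r$ matrices, on which $GL_r$ acts by left multiplication. The determinant gives a morphism
$$[M_r/GL_r]\longrightarrow[\mathbb A^1/\mathbb G_m].$$
An effective Cartier divisor $G$ on a stack $\mathcal Y$ gives a morphism $\mathcal Y\to[\mathbb A^1/\mathbb G_m]$. Denote the fibre product by
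$$p\colon\mathcal Y[G,r]\longrightarrow\mathcal Y.$$
Over an affine chart $U$ of $\mathcal Y$ on which $G=\{g=0\}$, it is
$$\big[\{(u,M)\in U\times M_r\mid\det M=g(u)\}/SL_r\big].\tag{3.0}$$

**Proposition 3.1.**

1. *The morphism $p$ is flat with normal fibres and is an isomorphism outside $G$. It is cohomologically affine, and $p_*\mathcal O=\mathcal O$.*
2. *If $K_{\mathcal Y}$ is $\mathbb Q$-Cartier, then $K_{\mathcal Y[G,r]}\sim_{\mathbb Q}p^*(K_{\mathcal Y}-(r-1)G)$.*
3. *If $\mathcal Y$ and $G$ are smooth, then $\mathcal Y[G,r]$ is smooth.*
4. *If $\mathcal Y$ is smooth, then $\mathcal Y[G,2]$ has terminal hypersurface singularities.*

**Proof.** (1) The map $\det\colon M_r\to\mathbb A^1$ is flat with normal fibres, and it is an $SL_r$-torsor over $\mathbb G_m$. The group $SL_r$ is linearly reductive, and $\mathbb C[M_r]^{SL_r}=\mathbb C[\det]$. Invariants under a linearly reductive group commute with base change, so the claims follow from (3.0).

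(2) Let $\mathcal L$ be the tautological line bundle on $[\mathbb A^1/\mathbb G_m]$. It pulls back to $\mathcal O(G)$ on $\mathcal Y$. For a representation $V$ of a connected reductive group $H$, the canonical bundle of $[V/H]$ is associated with $\det V^*$, because the adjoint representation has trivial determinant.

The canonical bundles of $[\mathbb A^1/\mathbb G_m]$ and $[M_r/GL_r]$ are therefore $\mathcal L^{-1}$ and the pullback of $\mathcal L^{-r}$. So the relative canonical bundle is the pullback of $\mathcal L^{1-r}$. The morphism is flat and lci, hence this formula is preserved by base change.

(3) The function $\det M-g(u)$ has nonzero differential at every point of its zero locus. Where $g\ne0$, differentiate in $M$. Where $g=0$, differentiate in $u$.

(4) The hypersurface in (3.0) is flat over the smooth variety $U$. Each fibre is either smooth or a threefold with one ordinary double point, so each fibre is terminal. A normal variety is terminal near a Cartier divisor with terminal singularities [N, VI.5]. Apply this successively to local parameters of $U$. $\square$

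**Proposition 3.2.** *Let $X\xrightarrow{f}Z\leftarrow X^+$ be a flop of smooth projective varieties with $K_X\sim0$. Assume that $\operatorname{Pic}X/f^*\operatorname{Pic}Z$ is generated by an $f$-ample divisor $H$. Let $G\ge0$ be an $f$-ample divisor, with transform $G^+$ on $X^+$. Then $X[G,2]\dashrightarrow X^+[G^+,2]$ is a flip.*

**Proof.** Put
$$W=\operatorname{Spec}_Z\bigoplus_{m\in\mathbb Z}\mathcal O_Z(mf_*H),\qquad\mathcal W=[W/\mathbb G_m].$$
The nonnegative part of this algebra is the relative section algebra of $H$ on $X$. The nonpositive part is that of $-H^+$ on $X^+$. Both divisors are ample over $Z$, so $W$ is a normal variety. The good moduli space of $\mathcal W$ is $Z$.

The locus in $W$ where some element of positive degree is nonzero is the $\mathbb G_m$-torsor over $X$ defined by $H$. Elements of negative degree give the corresponding torsor over $X^+$. Hence
$$X=\mathcal W^{ss}(H),\qquad X^+=\mathcal W^{ss}(-H).$$

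Let $Z^0\subset Z$ be the locus over which both contractions are isomorphisms. The sheaves defining $W$ are reflexive. So, over each affine open subset of $Z$, the variety $W$ and the preimage of $Z^0$ have the same regular functions. The complement of that preimage therefore has codimension at least two. In particular, $K_{\mathcal W}\sim0$.

Write $G\sim aH+f^*L$, with $a>0$ and $L$ Cartier. Then $\mathcal O_X(G)$ extends to a line bundle on $\mathcal W$, and its defining section extends by normality. We obtain an effective Cartier divisor $G_{\mathcal W}$ that restricts to $G$ and to $G^+$.

Set $\mathcal V=\mathcal W[G_{\mathcal W},2]$. By Proposition 3.1, it has good moduli space $Z$, and $K_{\mathcal V}\sim_{\mathbb Q}-p^*G_{\mathcal W}$. Every section of a multiple of $p^*G_{\mathcal W}$ is pulled back from $\mathcal W$. It follows that
$$\mathcal V^{ss}(-K_{\mathcal V})=p^{-1}(X)=X[G,2],\qquad
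\mathcal V^{ss}(K_{\mathcal V})=p^{-1}(X^+)=X^+[G^+,2].$$
The complements have codimension at least two because $p$ is flat. $\square$

## 4. Minimal models and termination with scaling

We use the following result of Oguiso [Og, Section 6].

**Theorem 4.1.** *Let $X\subset\mathbb P^3\times\mathbb P^3$ be a general complete intersection of divisors of bidegrees $(1,1)$, $(1,1)$ and $(2,2)$. Let $H_1,H_2$ be the two hyperplane classes. Then:*

1. *$X$ is a smooth threefold with $K_X\sim0$.*
2. *The classes $H_1,H_2$ form a basis of $\operatorname{Pic}X$ and span the nef cone.*
3. *Each projection to $\mathbb P^3$ has degree two, and its Stein factorisation is a flopping contraction.*
4. *The two flops are the covering involutions $\tau_1,\tau_2$, which satisfy $\tau_j^*H_j=H_j$ and $\tau_j^*H_{3-j}=6H_j-H_{3-j}$.*

**Proof of Theorem 1.2.** *Step 1.* Let $X$ be as in Theorem 4.1, and define
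$$L_0=H_2,\qquad L_1=H_1,\qquad L_{i+1}=6L_i-L_{i-1}.$$
Applying the two involutions alternately gives flops
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots$$
in which each $X_i$ is abstractly isomorphic to $X$. Identify the Picard groups by birational transform. Then $L_{i-1},L_i$ form a basis of $\operatorname{Pic}X_i$ and span its nef cone. The $i$-th flopping contraction $f_i\colon X_i\to Z_i$ is defined by $L_i$, which is the pullback of a line bundle on $Z_i$.

*Step 2.* Choose a smooth divisor $G\in|L_0+L_1|$. Let $G_i$ be its transform on $X_i$, and put $\mathcal X_i=X_i[G_i,2]$.

By Proposition 3.1, the stack $\mathcal X_i$ has good moduli space $X_i$ and terminal hypersurface singularities. Its canonical divisor is the pullback of $-G_i$. Moreover, $\mathcal X=\mathcal X_1$ is smooth. This proves (1).

*Step 3.* Define $a_0=-1$, $a_1=1$ and $a_{i+1}=6a_i-a_{i-1}$. Induction gives
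$$G_i\sim a_iL_{i-1}-a_{i-1}L_i.$$
The sequence $a_1,a_2,a_3,\ldots=1,7,41,\ldots$ is positive and increasing. Thus $G_i$ is $f_i$-ample for every $i$. By Proposition 3.2, each $\mathcal X_i\dashrightarrow\mathcal X_{i+1}$ is a flip. This proves (2).

For $i\ge2$, the coefficient of $L_i$ in $G_i$ is negative. So the ray contracted by $f_i$ is the only $(-G_i)$-negative extremal ray of $X_i$. On $X_1$ there is one other choice of ray, and it leads to the same sequence with $H_1$ and $H_2$ interchanged. Hence $X$ has exactly two $(-G)$-MMPs, and both are infinite. This proves (3).

*Step 4.* Choose general divisors $A\in|2(L_0+2L_1)|$ and $A'\in|2G|$. Let $C$ and $C'$ be the pullbacks of $\frac12A$ and $\frac12A'$ to $\mathcal X$. Both $A$ and $A'$ are smooth and transverse to $G$, so their pullbacks are smooth by Proposition 3.1(3). Hence $(\mathcal X,C)$ and $(\mathcal X,C')$ are klt.

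We have $K_{\mathcal X}+C'\sim_{\mathbb Q}0$. So our sequence is an LMMP with scaling of $C'$, and every scaling number equals $1$.

*Step 5.* Define $c_0=-2$, $c_1=1$ and $c_{i+1}=6c_i-c_{i-1}$. Then $c_i>0$ for $i\ge1$, and the common recurrence gives
$$a_{i-1}c_i-a_ic_{i-1}=1.$$
The divisor $K_{\mathcal X_i}+tC_i$ is the pullback of the class
$$(tc_i-a_i)L_{i-1}+(a_{i-1}-tc_{i-1})L_i.$$
This class is not nef for $t<a_i/c_i$. For $t=a_i/c_i$ it equals $L_i/c_i$, which is nef and defines $f_i$. In particular, $K_{\mathcal X}+C$ is nef.

Our sequence is therefore an LMMP with scaling of $C$, with
$$\lambda_i=\frac{a_i}{c_i},\qquad\lambda_i-\lambda_{i+1}=\frac1{c_ic_{i+1}}>0.$$
This proves (4). $\square$

**Remark 4.2.** Every curve contracted by $f_i$ has $G_i$-degree at least $a_i$, and $a_i\to\infty$. So the bound $2\dim X$ on lengths of extremal rays, which underlies [B, Section 3], fails for these stacks.

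**Proof of Theorem 1.3.** Choose $m\ge2$ such that $mD$ is integral, and let $H$ be a sufficiently ample divisor. Take general members
$$A\in|m(K_X-D+H)|,\qquad G\in|A-H|.$$
Both systems are very ample, so $A$ and $G$ are smooth and transverse.

Let $\mathcal Y\to X$ be the $m$-th root stack along $A$. It is smooth, the pullback of $G$ to it is smooth, and $K_{\mathcal Y}$ is the pullback of $K_X+(1-\frac1m)A$. By Proposition 3.1, the stack $\mathcal X=\mathcal Y[G,2]$ is smooth with good moduli space $X$. Its canonical divisor is the pullback of
$$K_X+\Big(1-\frac1m\Big)A-G\sim_{\mathbb Q}K_X-(K_X-D+H)+H=D.\qquad\square$$

**Proof of Corollary 1.4.** We apply Theorem 1.3 to three classical examples.

(1) Mumford constructed a smooth projective surface with a divisor $D$ such that $D^2=0$ and $D\cdot\Gamma>0$ for every curve $\Gamma$ [La, Section 1.5.A]. If $D\equiv M\ge0$, then $M\ne0$, so $D^2=D\cdot M>0$. This is a contradiction.

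(2) Zariski constructed a nef and big divisor on a smooth projective surface whose section ring is not finitely generated [La, Section 2.3.A].

(3) Cutkosky constructed a big integral divisor $D$ with irrational volume on a smooth projective threefold [La, Section 2.3.B]. On a minimal model, this volume would be the top self-intersection number of a nef $\mathbb Q$-Cartier divisor, which is rational. $\square$

**Remark 4.3.** The stacks of Theorem 1.2 are crepant to the sub-pairs $(X_i,-G_i)$, whose boundaries are negative. They therefore give no evidence against Conjecture 1.1. They show that a proof by crepant stack resolutions must use the effectivity of the original boundary, in addition to smoothness of the stack and projectivity of its good moduli space.

## References

[A] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).

[B] C. Birkar, *On existence of log minimal models II*, J. Reine Angew. Math. 658 (2011).

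[H] K. Hashizume, *Full termination of MMP for klt pairs with big boundaries*, arXiv:2609.33679.

[HH] Z. Hu, Z. Huang, *Termination and finiteness of log canonical MMPs with an ample divisor in the boundary*, arXiv:2612.37599.

[L] A. Landi, *Minimal log discrepancies are lower semicontinuous and bounded*, arXiv:2611.30971.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LA] *Log abundance via pluricanonical nonvanishing*, arXiv:2612.25116.

[N] N. Nakayama, *Zariski-decomposition and Abundance*, MSJ Memoirs 14, 2004.

[O1] OpenAI, *Minimal models and Mori fibre spaces for generalized log canonical $\mathbb Q$-pairs*, preprint, 2026.

[O2] OpenAI, *Termination of generalized log canonical flips on compact Kähler fourfolds*, preprint, 2026.

[Og] K. Oguiso, *Automorphism groups of Calabi–Yau manifolds of Picard number 2*, J. Algebraic Geom. 23 (2014).

[S] V. V. Shokurov, *Letters of a bi-rationalist V: Minimal log discrepancies and termination of log flips*, Proc. Steklov Inst. Math. 246 (2004).

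[SU] M. Satriano, J. Usatine, *Motivic integration for singular Artin stacks*, preprint, 2023.

[T] M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996).
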